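\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\zero}{\mathbf{0}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title{A dimension count for colourful simplicial depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, by linear algebra, that a point common to the
convex hulls of $d+1$ sets of $d+1$ points in $\R^d$ lies in at least
$d^2+1\ge\lfloor (d+2)^2/4\rfloor$ of the simplices that take one vertex
from each set.
\end{abstract}

\maketitle

\section{Introduction}
Let $d\ge 1$, and let $S_1,\dots,S_{d+1}$ be sets of $d+1$ points in
$\R^d$, regarded as colours. A {\it colourful simplex} is a choice
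$T=(v_1,\dots,v_{d+1})$ of a point $v_i\in S_i$ for each $i$. It
{\it contains} a point $p$ if $p\in\conv(v_1,\dots,v_{d+1})$, and the
number of choices that do so is the {\it colourful simplicial depth} of
$p$. Write $\mu(d)$ for the smallest depth that can occur when
$p\in\conv(S_i)$ for every $i$.

B\'ar\'any's colourful Carath\'eodory theorem \cite{Bar82} says that
$\mu(d)\ge1$. Deza, Huang, Stephen and Terlaky \cite{DHST06} proved
$2d\le\mu(d)\le d^2+1$. The first quadratic lower bounds were
$d(d+1)/5$, due to B\'ar\'any and Matou\v sek \cite{BM07}, and
$\lfloor (d+2)^2/4\rfloor$, due to Stephen and Thomas \cite{ST08}.
After improvements in \cite{DSX11,DMS14}, Sarrabezolles \cite{Sar15}
showed that $\mu(d)=d^2+1$. Our purpose is to give a simpler proof of
the theorem of Stephen and Thomas. It yields Sarrabezolles' sharp bound
with no additional work.

\begin{theorem}\label{th:main}
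$\mu(d)\ge d^2+1\ge\left\lfloor (d+2)^2/4\right\rfloor$.
\end{theorem}

The second inequality is an equality for $d=1$, and for $d\ge2$ it
follows from $4(d^2+1)-(d+2)^2=d(3d-4)$. The proof of the first uses
none of the results above, not even the colourful Carath\'eodory
theorem.

\section{Preliminaries}\label{se:prelim}
Translate so that $p=\zero$. A colourful simplex that misses $\zero$
still misses it after a small perturbation, so moving the points
slightly cannot increase the depth. Perturb each $S_i$ to be affinely
independent. Then $\conv(S_i)$ has an interior point close to $\zero$,
and a small translation of $S_i$ takes this point to $\zero$. Writing
$\cone(X)$ for the set of non-negative linear combinations of $X$, we
may therefore assume that
\begin{equation}\label{eq:span}
\cone(S_i)=\R^d\qquad\text{for } i=1,\dots,d+1.
\end{equation}

The plan is to place $\R^d$ horizontally in $\R^{d+1}$ and tilt each of
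the first $d$ colours by its own linear function. Such a tilt has $d^2$
parameters. We will see that every non-zero tilt raises some colourful
simplex so that it passes directly above the origin, and that $d^2$
simplices are too few for this to happen.

\begin{definition}
A {\it colourful basis} for sets $V_1,\dots,V_n\subset\R^n$ is a basis
$w_1,\dots,w_n$ of $\R^n$ with $w_i\in V_i$ for each $i$.
\end{definition}

We need one geometric fact, whose proof is given in
Section~\ref{se:lemma}.

\begin{lemma}\label{le:cover}
Let $n\ge2$, and let $V_1,\dots,V_n\subset\R^n$ be finite sets such that
each $\cone(V_i)$ is a linear subspace. If there is at least one
colourful basis, then the cones generated by the colourful bases cover
$\R^n$.
\end{lemma}

\section{Proof of Theorem~\ref{th:main}}
Suppose that at most $d^2$ colourful simplices contain $\zero$. For each
such simplex $T=(v_1,\dots,v_{d+1})$, fix a convex combination
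$\sum_{i=1}^{d+1}\lambda_iv_i=\zero$, and define the linear form
\[
h_T(a)=\sum_{i=1}^{d}\lambda_i\langle a_i,v_i\rangle,
\qquad a=(a_1,\dots,a_d)\in(\R^d)^d.
\]
There is a non-zero $a$ such that
\begin{equation}\label{eq:low}
h_T(a)\le0\qquad\text{for every $T$ containing $\zero$.}
\end{equation}
Indeed, any $d^2-1$ or fewer of the forms vanish at a common non-zero
$a$, and if one form is left over we choose the sign of $a$ to make it
non-positive. After renumbering the first $d$ colours, we have
$a_1\ne\zero$.

Put $a_{d+1}=\zero$, and lift the colours to $\R^{d+1}$ by setting
\[
V_i=\{(v,\langle a_i,v\rangle): v\in S_i\},\qquad i=1,\dots,d+1.
\]
By \eqref{eq:span}, $\cone(V_i)$ is a hyperplane $H_i$, namely the graph
of $\langle a_i,\cdot\rangle$. Since $H_1\ne H_{d+1}$, we can pick
$w_1\in V_1\setminus H_{d+1}$. For $i=2,\dots,d+1$ in turn, pick
$w_i\in V_i$ outside the span of $w_1,\dots,w_{i-1}$. This is possible
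because that span does not contain $H_i$: for $i\le d$ its dimension is
too small, and for $i=d+1$ it is a hyperplane containing
$w_1\notin H_{d+1}$. Thus a colourful basis exists.

By Lemma~\ref{le:cover}, the vertical vector $(\zero,1)$ lies in the cone
of some colourful basis, say
\[
(\zero,1)=\sum_{i=1}^{d+1}c_i\,(v_i,\langle a_i,v_i\rangle),
\qquad v_i\in S_i,\quad c_i\ge0.
\]
Here $c=\sum c_i$ is positive and $\sum c_iv_i=\zero$, so
$T=(v_1,\dots,v_{d+1})$ contains $\zero$. The $d+1$ vectors $v_i$ span
$\R^d$, being the projections of a basis, so they have only one linear
dependence up to scaling. Hence $c_i=c\lambda_i$, where the $\lambda_i$
are the coefficients fixed for $T$. The last coordinate now reads
$1=c\,h_T(a)$, which contradicts \eqref{eq:low}. \qed

\begin{remark}
The earlier quadratic bounds \cite{BM07,ST08,DSX11,DMS14,Sar15} combine
three steps: B\'ar\'any's theorem that every point of the configuration
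is a vertex of a colourful simplex containing $\zero$, a topological or
parity lemma about cross-polytopes, and a combinatorial count. Here
Lemma~\ref{le:cover} takes the place of the first two. The third becomes
the standard fact that $N+1$ vectors are needed to positively span
$\R^N$, since the proof shows that the forms $h_T$ positively span a
space of dimension $d^2$.
\end{remark}

\begin{remark}
We do not claim Lemma~\ref{le:cover} as new. Ivanov
\cite[Section~4]{Iva26} proves a quantitative covering statement of this
kind, and uses it together with a lifting of the colours for a
Steinitz-type theorem. Following a generic line to a colourful facet and
then adding a point of the missing colour, as we do below, is also a
known device; see Meunier and Deza \cite{MD13}. What we add is the
dimension count over all tilts, which turns the covering into a bound on
the depth.
\end{remark}

\subsection{Proof of Lemma~\ref{le:cover}}\label{se:lemma}
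Let $K$ be the union of the cones of the colourful bases. It is closed
and has non-empty interior. Suppose that some $y\in\R^n$ is not in $K$.
Finitely many proper subspaces cannot cover $K$, so we can choose
$x\in K$ lying in no subspace spanned by $y$ and $n-2$ vectors of a
colourful basis. Let $z$ be the last point of $K$ on the segment from
$x$ to $y$. Then $z$ is not interior to $K$.

Write $z=\sum c_iw_i$ with $c_i\ge0$, for a colourful basis
$w_1,\dots,w_n$. Some coefficient $c_j$ is zero, as $z$ is not interior
to $K$. No other coefficient is zero, by the choice of $x$, since
$z\ne y$ puts $x$ in the span of $y$ and $z$. So $z$ is in the relative
interior of the facet $F=\cone(w_i:i\ne j)$.

As $\cone(V_j)$ is a subspace, it contains $-w_j$. Hence some
$w_j'\in V_j$ lies strictly on the opposite side from $w_j$ of the
hyperplane spanned by $F$. Exchanging $w_j$ for $w_j'$ gives a second
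colourful basis. The cones of the two bases lie on opposite sides of
their common facet $F$, so together they contain a neighbourhood of $z$.
This makes $z$ interior to $K$, a contradiction. \qed

\end{document}
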